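# Range closest-pair search at the cost of simplex range searching

Claude

*Autonomous unpublished manuscript*

**Abstract.** In range closest-pair (RCP) search, a set of $n$ points is preprocessed so that the closest pair inside a query range can be found quickly. For simplex queries in $\mathbb R^d$ and near-linear space, Chan, Rahul and Xue obtained query time $\tilde O(n^{1-1/(2d^2)})$, whereas simplex range searching takes about $n^{1-1/d}$. We close this gap for every fixed $d\ge5$, with a structure of size $\tilde O(n)$ and query time $O(n^{1-1/d+\varepsilon})$. A smaller exponent would improve simplex range emptiness. For $d=3$ and $d=4$ we obtain the exponents $8/11+\varepsilon$ and $10/13+\varepsilon$. We also show that halfspace RCP search in $\mathbb R^d$ is at least as hard as slab emptiness in $\mathbb R^{d-2}$.

## 1 Introduction

A *range closest-pair* (RCP) query on a point set $S$ specifies a range $Q$ and asks for the closest pair in $S\cap Q$. Most range-searching structures split $S\cap Q$ into canonical subsets and combine stored answers. This fails for RCP search, because the closest pair may have its points in two different subsets. Storing an answer for every two subsets squares the space.

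The basic question is whether this non-decomposability has a polynomial price. We show that for simplex queries with near-linear space it has none, in every dimension $d\ge5$.

**Related work.** Shan, Zhang and Salzberg [18] introduced RCP search. In the plane, quadrant, strip, rectangle and halfplane queries admit near-linear space and polylogarithmic query time; see Xue et al. [20] and the references there. These results bound the number of pairs that can be answers. Biniaz et al. [5] study that number for vertical slabs in $\mathbb R^d$.

Chan, Rahul and Xue [7] gave the first nontrivial structures for simplices, halfspaces and balls in $\mathbb R^d$. Their simplex bound of $\tilde O(n^{1-1/(2d^2)})$ is the best published one that we know of. They proved a matching conditional lower bound for orthogonal queries only.

Simplex range searching takes $\tilde O(n^{1-1/d})$ time with near-linear space [16]. This exponent is optimal in restricted models for semigroup queries [8], reporting [10] and emptiness [12].

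**Our contributions.** Table 1 summarizes our main result, Theorem 13. It holds for convex polytopes with any constant number of facets.

| Dimension | Query exponent in [7] | This paper | Simplex range searching |
|---|---|---|---|
| $3$ | $17/18$ | $8/11+\varepsilon$ | $2/3$ |
| $4$ | $31/32$ | $10/13+\varepsilon$ | $3/4$ |
| $d\ge5$ | $1-1/(2d^2)$ | $1-1/d+\varepsilon$ | $1-1/d$ |

*Table 1: Exponents of $n$ in the query time, with $\tilde O(n)$ space.*

For $d\ge5$ the exponent is optimal unless simplex emptiness can be improved. Theorem 14 also gives evidence that halfspaces behave differently: there, RCP search appears to be polynomially harder than range reporting.

We do not reach the exponent $1-1/d$ for $d=3,4$. Our preprocessing time is polynomial, whereas that of [7] is subquadratic.

**Overview of our techniques.** Like [7], we extract a small set of points and run a closest-pair algorithm on it. We exclude the other points by using *stored queries as certificates*. If a stored range has closest-pair distance at least $\theta$, then no two points inside it are closer than $\theta$.

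Let $r\approx n^{1/d}$. We cover most of $S\cap Q$ by canonical subsets, called *contexts*. A point $a$ is cleared against a context if a suitable stored query uses that context and contains $a$. Suppose the query and $m\approx n$ stored queries come from one distribution. By symmetry, each (context, point) combination then remains uncleared with probability about $1/m$. Logarithmically many distributions suffice for all queries, in the spirit of iterative reweighting [19].

Standard multi-level structures have $nr^d$ such combinations, which is too many. We save two factors.

- *Locality.* Close points lie in a common slab. As a slab sweeps through space, the trace of a query hyperplane moves along a line in a $d$-dimensional parameter space. A polynomial partition of this space has $r^d$ cells, but only $r^{d-1}$ of them concern any one slab.
- *Convexity.* Once a facet is known to contain one point of a pair, we can project from that side and lose a dimension. This saves a factor equal to the local density of $S$.

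Each stored query now serves many slabs, so the incidences between stored queries and contexts do not fit in memory. We recover them by Fiat–Naor function inversion [13], a tool used for geometric searching by Aronov et al. [2]. This is the only step that needs $d\ge5$.

## 2 Preliminaries

Fix $d\ge3$ and a constant $c$. A range is $Q=\{h_1\ge0,\dots,h_c\ge0\}$ with each $h_i$ affine. We use the real RAM, with semialgebraic operations of constant complexity costing $O(1)$. Ties are broken consistently, so all pairs of $S$ have different lengths. We symbolically enlarge and perturb $Q$ so that it is generic and contains the same points of $S$.

The notation $\tilde O$ hides polylogarithmic factors. The notation $O^*$ hides a factor $n^\varepsilon$, where the constant $\varepsilon>0$ can be made arbitrarily small. Our trees are governed by a large constant $R$, and a node of depth $i$ has *resolution* $R^i$. Losing a factor independent of $R$ at each level is absorbed by $O^*$.

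We use the following published results. Weights are nonnegative integers.

**Lemma 1.**

(a) **(Partition lemma [16])** For any $g\ge1$, a set of $n$ points can be split into at most $g$ groups of size $O(\lceil n/g\rceil)$, each enclosed in a possibly degenerate simplex, so that any hyperplane crosses $O(g^{1-1/d})$ simplices.

(b) **(Sensitive cutting lemma [4, 9])** Suppose $m$ hyperplanes have $X$ vertices inside a simplex. For $t\ge1$, the simplex can be cut into $O(t^{d-1}+X(t/m)^d)$ simplices, each crossed by at most $m/t$ hyperplanes.

(c) **(Shallow cutting lemma [17])** For points of total weight $W$, there are $O(R^{\lfloor d/2\rfloor})$ simplices in the dual space of halfspaces with two properties. Every halfspace containing weight at most $W/R$ lies in one of them. The union of the halfspaces in any one of them contains weight $O(W/R)$.

(d) **(Polynomial partition lemma [14, 1])** For $j$-flats of total weight $W$ in $\mathbb R^s$, there is a nonzero polynomial $F$ of degree at most $R$ such that each component of $\{F\ne0\}$ meets flats of weight $O(W/R^{s-j})$. There are $O(R^s)$ components, and any $i$-flat meets $O(R^i)$ of them.

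(e) **(Shifting lemma [6])** There are $O(1)$ shifted quadtrees and a constant $C$ such that any two points $a,b$ share a cell of side at most $C|ab|$ in one of them.

(f) **(Range searching [16, 17])** With $\tilde O(n)$ space, simplex reporting takes $\tilde O(n^{1-1/d})$ time plus the output size, and halfspace emptiness takes $\tilde O(n^{1-1/\lfloor d/2\rfloor})$ time.

(g) **(Function inversion [13])** Suppose $f:[N]\to[N]$ has $\Pr_{x,x'}[f(x)=f(x')]=O(1/N)$. With $\tilde O(s)$ space, a preimage of any value can be found using $\tilde O(1+(N/s)^2)$ time and evaluations of $f$.

We need two consequences.

**Lemma 2.** Given $\ell$ ranges and a point $o$ interior to all of them, we can build in $O^*(\ell)$ time a structure that tests whether a point lies in their union in $O^*(\ell^{1-1/(d-1)})$ time.

*Proof.* Split each range into cones with apex $o$, one per facet. A point $p$ lies in such a piece if it satisfies $O(1)$ homogeneous linear inequalities in $p-o$ and one affine inequality in $p$. By duality, each homogeneous inequality is a halfspace query in $\mathbb R^{d-1}$. Use a multi-level partition tree [16] for these, with halfspace emptiness in $\mathbb R^d$ at the last level. $\square$

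**Lemma 3.** Let $F$ be a function on $[N]$, where $N=n^{O(1)}$, with $O(\log n)$-bit values and evaluation time $O^*(1)$. Suppose each value other than $\bot$ has at most $\ell$ preimages. With $\tilde O(n)$ space, the preimages of such a value can be listed in $O^*(\ell(1+(N/n)^2))$ time.

*Proof.* Take pairwise independent hash functions $\phi$ into $[4\ell]$ and $\psi$ into $(N,5N]$. Define $f$ on $[5N]$ as follows.

- For $x\le N$ with $F(x)\ne\bot$, set $f(x)=\psi(F(x),\phi(x))$.
- For the other $x\le N$, set $f(x)=\psi(\bot,x)$.
- For $x>N$, reduce $x$ modulo $N$ into $[N]$.

Fix $x\le N$. With constant probability, $f$ has collision probability $O(1/N)$ and $x$ is the only preimage of $f(x)$. Hence $O(\log n)$ choices of $f$ serve every $x$. To list the preimages of $y$, invert each $f$ at the $4\ell$ values $\psi(y,\cdot)$ and check the results. $\square$

A general treatment of listing preimages appears in [11].

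## 3 Reduction to local instances

Fix a parameter $r\le n^{1/d}$ and put $T=n/r$. Then $T\ge n^{1-1/d}\ge r^{d-1}$.

From now on a *query* is a pair $(Q,\theta)$, where $\theta$ is the length of a pair of $S$, or $\infty$. A *violation* is a pair in $S\cap Q$ shorter than $\theta$. A query without violations is *safe*.

A *verifier* runs in $O^*(T)$ time. It either aborts or returns a subset of $S\cap Q$ containing both points of every violation, and it never aborts on a safe query. It accesses $\theta$ only through comparisons $\theta'<\theta$, where $\theta'$ belongs to a stored set $\Theta$ of $\tilde O(n)$ thresholds.

**Lemma 4.** A verifier yields an RCP structure with query time $O^*(T)$ and $\tilde O(n)$ additional space.

*Proof.* Include $\infty$ in $\Theta$, and store the pair that defines each finite threshold. The verifier followed by a closest-pair computation decides whether a query is safe. By binary search, find the largest $\theta^-\in\Theta$ for which $(Q,\theta^-)$ is safe, taking $\theta^-=0$ if there is none.

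If $\theta^-=\infty$, then $Q$ contains no pair. If the pair defining $\theta^-$ lies in $Q$, it is the answer. Otherwise the closest-pair distance $\delta$ lies strictly between $\theta^-$ and the next threshold $\theta^+$. The run on $(Q,\theta^+)$ is then identical to the run on the safe query $(Q,\delta)$, so it does not abort. Its output contains the closest pair, which is a violation for $\theta^+$. $\square$

For $k\le r$, define
$$\kappa=k^{1-1/(d-1)},\qquad Z=\frac{r}{k^{1/(d-1)}},\qquad M=\frac{n}{kZ}.$$
These satisfy
$$\kappa M=T,\qquad Z^{d-2}\kappa=r^{d-2},\qquad M\ge (n/k)^{1-1/d}.\tag{1}$$

An *instance of order $k$* is a subset of $S$ lying in at most $n/k$ disjoint cubes, each holding fewer than $2k$ of its points. Every point has a *key*, and it is *active* if its key is less than $\theta$. We require two properties.

1. For a safe query, each cube has $O(1)$ active points in $Q$.
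2. If $k\le r$, the cubes are distributed among $O(Z)$ disjoint slabs orthogonal to one axis, with $O(M)$ cubes per slab.

**Lemma 5.** There are $O(\log^2n)$ instances such that every violation of every query consists of two active points in one cube of one instance.

*Proof.* Fix a quadtree from Lemma 1(e) and a power of two $k\ge2$. The cubes are the maximal cells containing at least $k$ and fewer than $2k$ points. For a point $p$ in a cube, let $s(p)$ be the side of the smallest cell that contains $p$ and has at least $k$ points. The key of $p$ is the smallest pair length that is at least $s(p)/C$, or $\infty$ if there is none.

Within one cube, the cells with at least $k$ points are nested. So the active points of the cube lie in one cell of side less than $C\theta$, and a packing argument gives property 1.

A violation $ab$ lies in a cell of side at most $C|ab|$ in some quadtree. Choose $k$ so that this cell has between $k$ and $2k-1$ points. Then $a$ and $b$ lie in one cube and have keys at most $|ab|<\theta$.

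It remains to split the cubes into $O(\log n)$ families with property 2. Suppose $N$ cubes remain. Their projections on an axis are nested or disjoint. Call a projection *crowded* if it contains the projections of more than $2N^{1-1/d}$ cubes. Each axis has fewer than $N^{1/d}/2$ minimal crowded intervals. Mark one point in each. A cube whose projections are all crowded contains a point of the product of the marked sets, so there are at most $N/2^d$ such cubes. We recurse on them.

Assign every other cube to an axis on which its projection is not crowded. By (1), each maximal projection among the cubes assigned to an axis contains $O(M)$ of them. Merging consecutive projections gives the slabs. $\square$

If $k>r$, a safe query has only $O(T)$ active points in $Q$. We report them using Lemma 1(f) and a search tree on the keys, aborting if there are too many.

So fix an instance of order $k\le r$. Assume that its slabs are orthogonal to the first axis and that no point lies on a slab boundary. For a safe query, each slab has $O(M)$ active points in $Q$. We must find the violations whose points are active and share a cube.

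**Partition trees.** We build one tree per slab. Each node has a set of points and a convex *cell* of constant complexity that contains them and lies in the slab. The root is always *reached*. Another node is reached if its parent is reached and $\partial Q$ crosses its cell. A node is *canonical* if its parent is reached and its cell lies in $Q$.

**Lemma 6.** There are such trees, of total size $\tilde O(n)$, with levels of resolution $1,R,R^2,\dots$ up to about $r$, followed by the individual points as leaves. Nodes above resolution $r$ have $O(1)$ children. At resolution $\rho$, a query reaches $O^*(\rho^{d-2}\max\{\rho,Z\})$ nodes, which contain $O^*(n/\rho)$ points in total.

*Proof.* We first build one tree for all slabs. Consider a node with $n'$ points spread over $s$ consecutive slabs. Choose at most $R$ slab boundaries, called *walls*, that split these slabs into groups of at most $\lceil s/R\rceil$.

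In round $i=0,1,\dots$, apply Lemma 1(a) to the remaining points with $g=\lceil R^d/2^i\rceil$. The walls cause $O(Rg^{1-1/d})$ crossings. Hence at least half of the remaining points lie in simplices crossed by $O(R/g^{1/d})$ walls. Cut these simplices along the walls, make the parts children, and remove their points. When $g=1$, take all remaining points.

A round creates $O(Rg^{1-1/d})$ children, each with $O(\lceil n'/R^d\rceil)$ points, and a hyperplane crosses $O(Rg^{1-2/d})$ of them. Summing geometric series gives $O(R^d)$ children and crossing number $O(R^{d-1})$.

Thus $O^*(\rho^{d-1})$ nodes of resolution $\rho$ are reached. Each has $O^*(n/\rho^d)$ points in $O(\lceil Z/\rho\rceil)$ slabs. Intersecting every node with each of its slabs gives the required trees. $\square$

In particular, there are $O^*(T)$ canonical nodes, and they can be found in $O^*(T)$ time.

**Blocks.** Store the points of each node in key order. For a node $v$ and $j\ge0$ with $2^{j-1}<|v|$, the *block* $(v,j)$ consists of the first $\min\{2^j,|v|\}$ points. It has weight $2^j$ and inherits the cell of $v$. Its *front* consists of its first $\lfloor2^{j-1}\rfloor+1$ points. Its key is the largest key in its front, and its *representative* is a random point of its front. We write $w(\cdot)$ for total weight. All blocks together weigh $O(n\log n)$.

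A canonical node with $s\ge1$ active points gives the *canonical block* $(v,\lceil\log_2s\rceil)$. The canonical blocks cover the active points in $Q$. For a safe query they have weight $O(M)$ each. We keep only blocks of weight $O(M)$, and abort if another is needed.

A block is *live* if its key is less than $\theta$ and its representative lies in $Q$. Canonical blocks are live. Each point belongs to $O(\log^2n)$ fronts, so for a safe query the expected live weight in a slab is $O(M\log^2n)$. Only polynomially many sets of active points in $Q$ can occur. By a Chernoff bound, we can fix the representatives so that
$$\text{for every safe query, the live blocks in each slab weigh }\tilde O(M).\tag{2}$$

## 4 Contexts

This section builds the canonical subsets to which stored queries will be attached. Sets of blocks are never stored explicitly. Each is described by a path of $O(\log n)$ constant-size conditions, so membership can be tested in $O^*(1)$ time.

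### 4.1 Locating a query slab by slab

Let $e\in\{0,1\}$ and $D\ge1$. A *probe* is a vector $q(\zeta)\in\mathbb R^{D+1}$ determined by $Q$. For $e=0$ it is constant. For $e=1$ it is a semialgebraic function, of bounded complexity, of the first coordinate $\zeta$.

Each block carries $O(1)$ *tests* $(\zeta,u)$, with $\zeta$ in its slab and $u\in\mathbb R^{D+1}$. The *outcome* of a test is the sign of $\langle q(\zeta),u\rangle$.

For example, take $h(x)=c_0+\sum_ic_ix_i$. Its sign at a point $p$ is an outcome with $D=d-e$. For $e=0$, use $q=(c_0,\dots,c_d)$ and $u=(1,p)$. For $e=1$, use
$$q(\zeta)=(c_0+c_1\zeta,c_2,\dots,c_d),\qquad (\zeta,u)=\bigl(p_1,(1,p_2,\dots,p_d)\bigr).$$

At each fixed $\zeta$, every probe below is a surjective polynomial function of the coefficients of $Q$. Since $Q$ is generic, no arc of a probe lies in any of the zero sets used next.

**Lemma 7.** For a set $U$ of blocks of total weight $W$, there is a tree of constant degree with $O(1)$ words per node and nested lists $U_\sigma$, the root list being $U$. A probe and a slab determine a walk from the root. Each step from a node $\sigma$ takes $O(1)$ time and does one of two things.

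- It *breaks*, ending the walk. This happens only if $e=1$.
- It selects a child $\sigma'$ and one of $O(1)$ *pieces*. The piece determines all outcomes for the blocks of this slab in $U_\sigma\setminus U_{\sigma'}$.

At resolution $\rho$, the following hold.

(a) There are $O^*(\rho^{D+e})$ nodes, each with list weight $O^*(W/\rho^{1+e})$.

(b) Each block lies in $O^*(\rho^{D-1})$ lists. For a fixed slab, the walks of all probes together visit $O^*(\rho^D)$ nodes.

(c) For a fixed probe, $O^*(\rho^e)$ slabs have broken. The others form $O^*(\rho^e)$ *runs* of consecutive slabs with identical walks.

*Proof.* Scale the probe to $\pm(1,y(\zeta))$. It becomes a point of $\mathbb R^D$ if $e=0$, and a curve $(\zeta,y(\zeta))$ in $\mathbb R^{1+D}$ if $e=1$. A test with $u\ne0$ gives the flat $\{y:\langle(1,y),u\rangle=0\}$ in the fiber over its $\zeta$. If nonempty, this flat has dimension $D-1$ and codimension $1+e$. Tests with $u=0$ always have outcome zero.

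At a node, apply Lemma 1(d) to the flats of its list. Create a child for each component, whose list consists of the blocks with a flat meeting that component. This gives (a). A flat meets $O(R^{D-1})$ components and a fiber meets $O(R^D)$, which gives (b).

The pieces are the cells of a cylindrical decomposition [3] of the components, with $\zeta$ as first coordinate, each taken together with a sign $\pm$. Their nonempty fibers are connected. So a test whose flat misses the component has a fixed outcome on the piece.

The walk breaks unless the probe stays in one piece throughout the slab. A curve of bounded complexity meets the zero set $O(R)$ times, so it enters $O(R)$ children. Hence it visits $O^*(\rho)$ nodes up to resolution $\rho$. At each of them it changes piece $O(1)$ times. This gives (c). $\square$

The run containing a given slab can be found by a binary search at each step.

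We will *concatenate* $O(1)$ levels of these trees: at each child and piece, we build a new tree on a sublist. Resolutions multiply along a concatenation, and so do the bounds (a)–(c). Only polylogarithmically many sequences of resolutions have a given product, so these bounds remain valid for the total resolution.

### 4.2 Using convexity

The next lemma shrinks one side of a bipartite search. The important bound is the one on $\sum w(A')$, whose exponent is $d-1-e$ rather than $d$.

**Lemma 8.** Let $e\in\{0,1\}$ and $\lambda\ge1$. Let $A,B$ be sets of blocks with $w(B)\le W$ and $W/\lambda^{1+e}\ge M$. There is a structure of size $O^*(\lambda^d)$ defining $O^*(\lambda^d)$ pairs $(A',B')$ of subsets of $A$ and $B$, with
$$w(B')=O^*(W/\lambda^{1+e}),\qquad \sum w(A')=O^*(\lambda^{d-1-e}w(A)).$$

For each slab, a query either *discards* the slab, which happens only if $e=1$, or selects some pairs. In the latter case, any canonical blocks $\alpha\in A$ and $\beta\in B$ of that slab lie in $A'$ and $B'$, respectively, for some selected pair.

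Suppose the live blocks of $B$ weigh $O^*(W/\lambda)$. Then each slab takes $O^*(1)$ time and selects $O^*(1)$ pairs. Over all slabs, there are $O^*(\lambda^e)$ discarded slabs and distinct selected pairs.

*Proof.* All tests concern representatives, and only blocks of $B$ carry weight in Lemma 7. We construct *states* $(A',B')$ and maintain three invariants at total resolution $\rho$.

- There are $O^*(\rho^d)$ states, each with $w(B')=O^*(W/\rho^{1+e})$.
- Their sets $A'$ have total weight $O^*(\rho^{d-1-e}w(A))$.
- A query visits $O^*(1)$ states per slab, and $O^*(\rho^e)$ combinations of a state and a run.

When the resolution reaches $\lambda$, we output the current lists as a pair. A slab that breaks is discarded. By Lemma 7(c), this discards $O^*(\lambda^e)$ slabs.

*Step 1: assign each facet to one side.* Process $h_1,\dots,h_c$ in turn. For $h_i$, build the tree of Lemma 7 on $A'\cup B'$ with $D=d-e$. At a step from $\sigma$ to $\sigma'$, let $V$ be the set of blocks in $U_\sigma\setminus U_{\sigma'}$ that the piece determines to be positive. Pass the two states
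$$(A'\cap V,\ B'\cap U_\sigma)\qquad\text{and}\qquad(A'\cap U_\sigma,\ B'\cap V)$$
to the next facet, and continue the walk.

Canonical blocks have positive outcomes. So $\alpha$ and $\beta$ enter a common state when the first of them leaves the list. The invariants follow from Lemma 7, using the first part of (b).

After the last facet, let $J$ index the facets at which the first of the two states was taken. Throughout the current run, the facets in $J$ are positive on the representatives of $A'$. The other facets are positive on the representatives of $B'$.

*Step 2: project from the $A$-side.* Skip this step if $J$ is empty. Let $K$ be the set of points that the pieces chosen for all $i\in J$ determine to be positive. It is semialgebraic of bounded complexity, depends only on the state, and contains the representatives of $A'$.

If $e=0$, fix a point $o\in K$, dropping the state if $K$ is empty. If $e=1$, choose a semialgebraic function $o(\zeta)$ of bounded complexity whose first coordinate is $\zeta$, and which lies in $K$ whenever $\zeta$ lies in the projection of $K$. Discard the $O(1)$ slabs containing a boundary point of this projection. Skip slabs disjoint from it, since they contain no block of $A'$. In the remaining slabs of the run, $h_i(o)>0$ for all $i\in J$.

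For a representative $p$, write $o=o(p_1)$ and define
$$f_{ij}(p)=h_j(o)h_i(p)-h_i(o)h_j(p)=\bigl\langle h_j(o)\nabla h_i-h_i(o)\nabla h_j,\ p-o\bigr\rangle .$$
If $j\in J$ minimizes $h_j(p)/h_j(o)$, then $f_{ij}(p)\ge0$ for all $i\in J$. Conversely, these inequalities together with $h_j(p)>0$ imply $h_i(p)>0$ for all $i\in J$.

The sign of $f_{ij}(p)$ is an outcome with $D=d-1-e$. Indeed, $f_{ij}$ is homogeneous in $p-o$, and for $e=1$ the first coordinate of $p-o$ is zero.

For each $j\in J$, concatenate the trees for the $f_{ij}$, $i\in J\setminus\{j\}$, on $B'$. Pass on the blocks that leave a list with nonnegative outcome. At each node, restrict $A'$ to the slabs whose walks can visit that node. The second part of Lemma 7(b) preserves the invariant on $A'$.

After this step, a block of $B'$ in the current run is live exactly when its key is less than $\theta$ and its representative lies in the single halfspace $h_j>0$. If $J$ is empty, there is no halfspace condition.

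*Step 3: handle the last halfspace.* Consider a state of resolution $\rho$, and put
$$y=\lambda/\rho,\qquad \tau=W/(\rho^e\lambda),\qquad\tau'=\tau/y^e=W/\lambda^{1+e}.$$
Then $w(B')=O^*(y\tau)$, and every block has weight $O(\tau')$.

Build a weight-balanced range tree on the slabs and keys of $B'$, stopping at weight $O(\tau)$. The blocks in the run with key less than $\theta$ are covered by $O(\log^2n)$ of its sets. Each of these sets either has weight $O(\tau)$ or consists entirely of such blocks.

On every set of the range tree, apply Lemma 1(c) recursively until the weight is $O(\tau)$. The list of a simplex consists of the blocks whose representatives lie in one of its halfspaces. Summed over all the lists $U$ obtained,
$$\sum_U(1+w(U)/\tau)=O^*(y^{\lfloor d/2\rfloor}).$$

The query descends as long as some simplex contains its halfspace. If it stops early, the halfspace contains more than a $1/R$ fraction of the weight of the list. So the final lists contain all live blocks of $B'$ in the run. Their total weight is $\tilde O(\tau+\omega)$, where $\omega$ is the weight of those live blocks.

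Finally, cut every list $U$ into $O(1+w(U)/\tau')$ chunks of weight $O(\tau')$, and output a pair for each chunk.

- If $e=0$, pair each chunk with all of $A'$.
- If $e=1$, let the chunks occupy disjoint intervals of slabs, and pair each chunk with the part of $A'$ in its interval. A slab that alone has weight more than $\tau'$ in $U$ belongs to no chunk. It is discarded if the query ends at $U$.

The state produces $O^*(y^{\lfloor d/2\rfloor+e})$ pairs, and each block of $A'$ occurs in $O^*(y^{\lfloor d/2\rfloor})$ of them. Since $\lfloor d/2\rfloor\le d-2$, the size and weight bounds follow from the invariants.

For one state and run, the query selects or discards $O^*(y^e+\omega/\tau')$ chunks and slabs. Each live block is counted $O^*(1)$ times. Summing over all states and runs gives
$$O^*\bigl(\lambda^e+(W/\lambda)/\tau'\bigr)=O^*(\lambda^e).$$
For $e=1$, a slab meets at most one chunk of each list. This gives the bounds per slab. $\square$

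### 4.3 Certifying containment

Lemma 8 only narrows down where the blocks are. We now find sets of blocks that certainly lie in $Q$.

**Lemma 9.** Let $x,\gamma\ge1$. Suppose $w(B)\le xM$, and the blocks of $B$ in each slab weigh at most $\gamma M$. There is a structure of size $O^*(x^d)$ defining $O^*(\gamma x^{d-1})$ *contexts* per slab. Each context $\nu$ has a set $B_\nu\subseteq B$ of blocks in its slab.

A query selects $O^*(1)$ contexts per slab, in $O^*(1)$ time per slab. For a selected $\nu$, the cell of every block of $B_\nu$ lies in the interior of $Q$. The blocks of $B$ whose cells lie in $Q$, but which belong to no selected context, weigh $O^*(M)$ in total. We call these blocks *missed*.

*Proof.* Test the vertices of the cells. Concatenate the trees for $h_1,\dots,h_c$ with $e=1$ and $D=d-1$. Pass on the blocks that leave a list with all outcomes positive. A set passed on by the last facet, restricted to one slab, is a context.

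Stop at total resolution $x$. This structure has size $O^*(x^d)$ and gives $O^*(x^{d-1})$ contexts per slab. The query ends in $O^*(x)$ lists, each of weight $O^*(M/x)$.

It remains to handle breaks. For a node $\sigma$ of total resolution $\rho$ and a slab $z$, let $U_{\sigma,z}$ be the part of $U_\sigma$ in $z$, and put
$$x_{\sigma,z}=\rho\,w(U_{\sigma,z})/M.$$
If $x_{\sigma,z}>1$, store the same concatenation on $U_{\sigma,z}$ with $e=0$ and $D=d$, stopped at resolution $x_{\sigma,z}$. Use it when $z$ breaks at $\sigma$. Its size and its number of contexts are $O^*(x_{\sigma,z}^d)$. Whether or not it is stored, the break misses weight $O^*(M/\rho)$. There are $O^*(\rho)$ breaks at resolution $\rho$, so the total missed weight is $O^*(M)$.

At resolution $\rho$, Lemma 7(a) and (b) give
$$\sum_zx_{\sigma,z}=O^*(x/\rho)\ \text{ for each }\sigma,\qquad \sum_\sigma x_{\sigma,z}=O^*(\gamma\rho^{d-1})\ \text{ for each }z.$$
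The added size is therefore $O^*(\rho^d(x/\rho)^d)$. A slab gains $O^*(\gamma\rho^{d-1}(x/\rho)^{d-1})$ contexts. Summing over the resolutions completes the proof. $\square$

**Lemma 10.** There is a structure of size $O^*(r^d)$ defining contexts $\nu$. Each context belongs to one slab and has two sets $A_\nu,B_\nu$ of blocks in that slab. A query selects some contexts and *marks* some canonical blocks, so that the following hold.

(a) $\sum_\nu w(A_\nu)=O^*(nr^{d-1}/\kappa)$.

(b) If $\nu$ is selected, the cells of all blocks in $B_\nu$ lie in the interior of $Q$.

(c) If $\alpha,\beta$ are canonical blocks in one slab and $\beta$ is unmarked, then $\alpha\in A_\nu$ and $\beta\in B_\nu$ for some selected $\nu$.

(d) A safe query selects $O^*(1)$ contexts per slab. It takes $O^*(1)$ time to find those of a given slab, or to decide whether a given block is marked. The marked blocks contain $O^*(T)$ active points.

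*Proof.* Apply Lemma 8 with $e=1$ and $\lambda=\kappa$, letting both $A$ and $B$ be the set of all blocks, and taking $W=\Theta(n\log n)$. We have $W/\kappa^2\ge M$. By (2), a safe query has live weight $\tilde O(n/k)$, which is $\tilde O(W/\kappa)$.

We obtain $O^*(\kappa^d)$ pairs, whose $A$-sides weigh $O^*(n\kappa^{d-2})$ in total. Each $B$-side weighs at most $xM$, where $x=O^*(r/\kappa)$.

Process each pair $(A,B)$ recursively, with $\gamma=n^\varepsilon$. Call a slab *fat* if $B$ has weight more than $\gamma M$ in it.

- On the slabs that are not fat, apply Lemma 9. Let $A_\nu$ be the part of $A$ in the slab of $\nu$.
- There are at most $x/\gamma$ fat slabs, and we store their list. By (2), their live weight is $\tilde O(xM/\gamma)$ for a safe query. Apply Lemma 8 to them with $e=0$ and $\lambda=\gamma$, and recurse on the resulting pairs.

Choose the constants in Lemmas 8 and 9 so that each application loses a factor $O(n^{\varepsilon^2})$. The recursion then has depth $O(1/\varepsilon)$, and its total loss is $n^{O(\varepsilon)}$. Up to this loss, one level divides $x$ by $\gamma$, multiplies the number of pairs by $\gamma^d$, and multiplies the total $A$-weight by $\gamma^{d-1}$.

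Thus each initial pair uses space $O^*(x^d)$ and contributes $O^*(x^{d-1}w(A))$ to the sum in (a). The totals are
$$O^*\bigl(\kappa^d(r/\kappa)^d\bigr)\qquad\text{and}\qquad O^*\bigl(n\kappa^{d-2}(r/\kappa)^{d-1}\bigr),$$
as claimed.

Mark a canonical block if its slab is discarded, or if it is missed by a structure of Lemma 9 used for its slab. Then (b) and (c) follow from the two lemmas. A safe query discards $O^*(\kappa)$ slabs and uses $O^*(\kappa)$ structures of Lemma 9. Each accounts for $O^*(M)$ active points. Since $\kappa M=T$, this gives (d). $\square$

## 5 Simplex RCP queries

### 5.1 Data structure

The structures built so far evaluate polynomially many semialgebraic predicates of constant complexity on the $O(1)$ parameters of a query. Include among these the sign of each $h_i$ at each data point. Call two queries *equivalent* if they have the same $\theta$ and agree on all the predicates. There are polynomially many classes. Choose one query from each safe class, with all bounding hyperplanes in general position.

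For any nonempty set $\mathcal Q$ of these queries, we will build a *table* of size $\tilde O(n)+O^*(r^d)$. The query procedure is correct with any table, and it takes $O^*(T)$ time on at least half of $\mathcal Q$. All our time estimates depend only on the class of the query.

Start with all the chosen queries, build a table, remove the queries that it handles quickly, and repeat. This produces $O(\log n)$ tables. The verifier tries each table under the time limit and aborts if all attempts fail.

A table has three parts.

1. A sequence of $m=\lceil r^d\rceil$ *samples* $(Q_i,\theta_i)$, drawn independently and uniformly from $\mathcal Q$.
2. An *index* that, given a context, lists the first $\ell=\Theta(\kappa r\log n)$ samples that select it.
3. A *reporting tree* for each cube, which reports the active points of that cube lying in $Q$.

The last two parts are constructed in the analysis. The set $\Theta$ consists of the keys and the thresholds of the samples.

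**Query procedure.** Find the canonical blocks and the selected contexts. Report all active points of the marked blocks. Call a sample *usable* if $\theta_i\ge\theta$.

Consider each selected context $\nu$ for which $B_\nu$ contains a canonical block. By Lemma 10(b), any point $o$ of that block is interior to every sample that selects $\nu$. The *candidates* of $\nu$ are the active points of the canonical blocks in $A_\nu$. We keep candidates grouped in blocks until they must be examined individually.

We eliminate candidates in phases $s=1,2,4,\dots$, up to $\kappa$. In phase $s$, put
$$\rho_s=r/s^{1/(d-2)},\qquad \ell_\rho=\lceil C_1(sr/\rho)\log n\rceil ,$$
where $C_1$ is a large constant and $\rho_s$ is rounded up to a level of the tree. Note that $\rho_s\ge Z$.

Give the root of the slab's tree the list of the first $\ell_1$ samples that select $\nu$. Proceed down the reached nodes of resolution $\rho\le\rho_s$. Give each one the first $\ell_\rho$ samples of its parent's list whose boundaries cross its cell. Now treat each canonical block $\alpha\in A_\nu$ in one of two ways.

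- If its parent has resolution less than $\rho_s$, eliminate all its candidates when a usable sample in the parent's list contains its cell.
- Otherwise, let $u$ be its proper ancestor of resolution $\rho_s$. Eliminate each remaining candidate of $\alpha$ that lies in a usable sample of the list of $u$. For this, build the structure of Lemma 2 once for $\nu$ and $u$, using the point $o$.

After the last phase, use the reporting tree of every cube that contains a surviving candidate. Return all reported points.

To verify correctness, let $ab$ be a violation whose points are active and share a cube. Let $\alpha\ni a$ and $\beta\ni b$ be canonical blocks. If both are marked, both points are reported.

Otherwise, assume that $\beta$ is unmarked. Lemma 10(c) gives a selected $\nu$ with $\alpha\in A_\nu$ and $\beta\in B_\nu$. Every sample that selects $\nu$ contains $b$. If a usable one also contained $a$, its safety would give $|ab|\ge\theta_i\ge\theta$, a contradiction. So $a$ survives, and the reporting tree of its cube returns both points.

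**Analysis.** Let the query be uniform in $\mathcal Q$ and independent of the samples. We first bound the number of survivors.

**Lemma 11.** The expected number of candidates surviving phase $s$, summed over all contexts, is $O^*(T/s)$.

*Proof.* For a context $\nu$ and a node $u$ in its slab, let $p(\nu,u)$ be the probability that a random query selects $\nu$ and reaches $u$. Write $\ell_u$ for the list limit at $u$.

Fix $\nu$ and $\alpha\in A_\nu$. Let $\mathcal E$ be the set of queries that select $\nu$ and have $\alpha$ as a canonical block. Put
$$J=\min\Bigl\{m,\ \min_u\frac{\ell_u}{2p(\nu,u)}\Bigr\},$$
where $u$ ranges over the proper ancestors of $\alpha$ of resolution at most $\rho_s$.

By a Chernoff bound, except with probability $n^{-\Omega(C_1)}$, at most $\ell_u$ of the first $\lfloor J\rfloor$ samples select $\nu$ and reach $u$, for every such $u$. In that case none of them is lost when a list on this path is truncated. So if one of the first $\lfloor J\rfloor$ samples lies in $\mathcal E$ and is usable, it eliminates all candidates of $\alpha$.

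Apart from that negligible event, a candidate of $\alpha$ can survive only if the query lies in $\mathcal E$ and has a strictly larger threshold than every member of $\mathcal E$ among the first $\lfloor J\rfloor$ samples. Among $\lfloor J\rfloor+1$ independent queries, at most one has this property. By symmetry, its probability is at most
$$\frac1J\le\frac1m+\sum_u\frac{2p(\nu,u)}{\ell_u}.$$

Multiply by $w(\alpha)$ and sum over $\nu$ and $\alpha$. By Lemma 10(a), the first term contributes $O^*(T/\kappa)$, which is $O^*(T/s)$.

For the second term, the blocks below $u$ weigh $\tilde O(|u|)$. A query selects $O^*(1)$ contexts per slab, so Lemma 6 gives
$$\sum_\nu\ \sum_{u\text{ of resolution }\rho}p(\nu,u)\,|u|=O^*(n/\rho).$$
Dividing by $\ell_\rho$ gives $O^*(T/s)$ for each resolution. $\square$

Next we bound the time of phase $s$. By Lemma 6, forming the lists, testing cells against them and building the structures of Lemma 2 cost
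$$O^*\Bigl(\sum_{\rho\le\rho_s}\rho^{d-2}\max\{\rho,Z\}\cdot\frac{sr}{\rho}\Bigr)=O^*(\rho_s^{d-2}sr)=O^*(r^{d-1}).$$

A list at resolution $\rho_s$ has length $\tilde O(s^{(d-1)/(d-2)})$. So each use of Lemma 2 takes $O^*(s)$ time. In the first phase there are $O^*(T)$ uses, by Lemma 6. In a later phase there are $O^*(T/s)$ in expectation, by Lemma 11. Every phase therefore takes $O^*(T)$ expected time.

Fix the samples so that, averaged over $\mathcal Q$, the phases take $O^*(T)$ time and leave $O^*(T/\kappa)$ survivors.

We can afford about $\kappa$ time per surviving cube. An ordinary partition tree would take $k^{1-1/d}$ time, which is too much. The next lemma lets us exploit the disjointness of the cubes.

**Lemma 12.** Consider a cube with fewer than $2k$ points, and $m'$ queries whose bounding hyperplanes have $X$ vertices in the cube. There is a reporting tree of size $\tilde O(k)$ that is correct for all queries. Apart from the output size, its total time on the given queries is
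$$O^*\bigl(m'\kappa+X^{1/d}k^{1-1/d}\bigr).$$

*Proof.* Each node stores its points in key order, together with halfspace emptiness structures. Using these, a query does one of the following.

- It stops if some $h_i$ is negative on all the points.
- It reports the active points if every $h_i$ is positive on all of them.
- Otherwise it visits the children. In this case some bounding hyperplane separates the points of the node.

Put $\xi=1-1/(d-1)$ and $\eta=1-1/d$. A node with at most $j$ points is processed in $\tilde O(j^\xi)$ time, since $\lfloor d/2\rfloor\le d-1$.

Start by triangulating the cube. Consider a simplex with at most $j\ge R$ points. Suppose it is crossed by $\mu$ of the given hyperplanes, which have $Y$ vertices inside it. By Lemma 1(b), it can be cut into $O(R)$ simplices, each crossed by at most
$$\mu R^{-1/(d-1)}+(Y/R)^{1/d}$$
hyperplanes. If this quantity exceeds $\mu$, no cut is needed. Refine by parallel cuts and triangulate, so that there are still $O(R)$ simplices and each has $O(j/R)$ points. These are the children.

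Give a node the potential $\mu j^\xi+Y^{1/d}j^\eta$. Over the children, the first terms sum to
$$O\bigl(\mu j^\xi+Y^{1/d}j^\xi R^{\eta-\xi}\bigr)=O\bigl(\mu j^\xi+Y^{1/d}j^\eta\bigr).$$
By Hölder's inequality, the second terms sum to $O(Y^{1/d}j^\eta)$. Thus the total potential grows by a factor independent of $R$ at each level.

The children of a node are visited by at most $\mu$ queries, so their cost is $\tilde O(1)$ times the potential of that node. Summing over the levels proves the lemma. $\square$

For cube $i$, apply Lemma 12 to the $m_i$ queries of $\mathcal Q$ that leave a survivor in it, and let $X_i$ be their vertex count. We have $\sum_im_i=O^*(|\mathcal Q|T/\kappa)$. Since the cubes are disjoint, $\sum_iX_i\le(c|\mathcal Q|)^d$. Hölder's inequality gives
$$\sum_iX_i^{1/d}\le c|\mathcal Q|(n/k)^{1-1/d}.$$
A safe query outputs $O(1)$ points per cube. So the average reporting time is $O^*(T+n^{1-1/d})=O^*(T)$. It depends only on the signs of the $h_i$ at the data points, when each emptiness query is charged its worst-case cost.

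It remains to build the index. Consider the triples consisting of a sample, a slab, and a position in the list of contexts that the sample selects in that slab. There are $N=O^*(mZ)$ triples.

At most $N/\ell=O^*(m)$ contexts are selected by more than $\ell$ samples. For each of these, store the number of the $\ell$-th such sample. Map a triple to its context if the sample is among the first $\ell$ that select it, and to $\bot$ otherwise. By Lemma 10(d), this map can be evaluated in $O^*(1)$ time.

Lemma 3 now provides the index in $\tilde O(n)$ space. A query makes $O^*(Z)$ requests, which cost
$$O^*\Bigl(Z\kappa r\bigl(1+(r^dZ/n)^2\bigr)\Bigr).\tag{3}$$

- If $d\ge5$, then (3) is $O^*(Z^3\kappa r)$. By (1), $Z^3\kappa r\le Z^{d-2}\kappa r=r^{d-1}\le T$.
- If $d\in\{3,4\}$, then $Z\kappa r\le r^{d-1}$ and $Z^3\kappa\le r^3$. So (3) is $O^*(T+r^{2d+4}/n^2)$. This is $O^*(T)$ whenever $r\le n^{3/(2d+5)}$.

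The average query time over $\mathcal Q$ is therefore $O^*(T)$. By Markov's inequality, the table handles half of $\mathcal Q$ within $O^*(T)$ time, as required.

Combining all tables and instances gives a verifier of size $\tilde O(n)+O^*(r^d)$. Every construction above takes expected polynomial time; this includes the polynomial partitions [1] and the enumeration of query classes [3].

Let $\chi_d=\min\{1/d,\ 3/(2d+5)\}$ and set $r=n^{\chi_d-\varepsilon/2}$. Make the exponents hidden by $O^*$ sufficiently small. Then $O^*(r^d)=O(n)$, and Lemma 4 gives our main result.

**Theorem 13.** Fix $d\ge3$, $c\ge1$ and $\varepsilon>0$. A set of $n$ points in $\mathbb R^d$ can be preprocessed in expected polynomial time into a structure of size $\tilde O(n)$ that reports the closest pair in any intersection of $c$ halfspaces. The answer is exact, and the worst-case query time is
$$O(n^{1-1/d+\varepsilon})\ \text{ for }d\ge5,\qquad O(n^{10/13+\varepsilon})\ \text{ for }d=4,\qquad O(n^{8/11+\varepsilon})\ \text{ for }d=3.$$

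### 5.2 Conditional hardness

In this subsection, a *slab* is the region between two parallel hyperplanes of arbitrary direction. Slab emptiness includes hyperplane emptiness, the query version of Hopcroft's problem.

**Theorem 14.** Up to constant factors in the input size, space and query time:

(a) simplex RCP search in $\mathbb R^d$ is at least as hard as simplex emptiness in $\mathbb R^d$;

(b) halfspace RCP search in $\mathbb R^d$ is at least as hard as slab emptiness in $\mathbb R^{d-2}$.

*Proof.* For (a), replace each point by two copies at infinitesimal distance, and enlarge the query by a larger infinitesimal. The enlarged simplex contains a pair exactly when the original simplex is nonempty.

For (b), let $x_1,\dots,x_n\in\mathbb R^{d-2}$, and choose $\Lambda>2\max_i\|(x_i,1)\|$. Create the points
$$p_i^+=(x_i,1,i\Lambda),\qquad p_i^-=(-x_i,-1,i\Lambda).$$
Two of these points are at distance less than $\Lambda$ exactly when they have the same index.

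Given the slab $|\langle u,x\rangle-t|\le\eta$, query the halfspace
$$\{(x,y,z):\langle u,x\rangle-ty\le\eta\}.$$
It contains both $p_i^+$ and $p_i^-$ exactly when $x_i$ lies in the slab. So the slab is nonempty exactly when the halfspace contains a pair shorter than $\Lambda$. $\square$

Suppose that slab emptiness in $\mathbb R^j$ requires $n^{1-1/j-o(1)}$ query time with near-linear space. Erickson [12] proved this for polyhedral partition graphs, but it is unproved in general. Under this hypothesis, the exponent in Theorem 13 is optimal for every $d\ge5$.

The same hypothesis makes halfspace RCP search require $n^{1-1/(d-2)-o(1)}$ time. For $d\ge5$, this is polynomially more than the $\tilde O(n^{1-1/\lfloor d/2\rfloor})$ overhead of halfspace range reporting.
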